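\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\title[Chern classes of hyperk\"ahler manifolds]{Positivity of Chern classes on hyperk\"ahler manifolds of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsig}{\bar\sigma}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{td}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{rem1}[thm]{Remark}
\newenvironment{remark}{\begin{rem1}\em}{\end{rem1}}

\begin{document}

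\begin{abstract}
Beckmann and Song conjecture that every monomial in the even Chern
classes of a compact hyperk\"ahler manifold has positive Fujiki
constant. We prove this in each degree for all hyperk\"ahler manifolds
whose dimension exceeds an explicit bound, with no assumption on the
deformation type. We also show that the normalized Fujiki constants of
the Segre classes are log-concave in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The Chern numbers of compact hyperk\"ahler manifolds are positive in
the low dimensional examples computed by Sawon \cite{Sawon} and
Nieper-Wi\ss kirchen \cite{NW}. Whether this holds in general is asked
in \cite{NW} and \cite[Question 4.8]{OSV}, and it is conjectured in
\cite{Jiang}. Beckmann and Song \cite[Section 5]{BS} extended the
conjecture to all degrees: every monomial in the even Chern classes
should have positive intersection with the complementary power of a
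K\"ahler class.

Hyperk\"ahler manifolds are not classified, and few cases of the
conjecture are known without fixing a deformation type. The case of
$c_2$ is a classical consequence of the Ricci-flat metric. For $c_2^2$
and $c_4$, the relations in \cite{BS} give positivity in complex
dimension at least eight. In higher degrees, signs are known for
certain special combinations of Chern monomials. These include the
components of $\td^{1/2}$ and $\td$ \cite{HS,Jiang} and the Segre
classes \cite[Proposition 2.3]{FWWZ}.

In this paper we treat all Chern monomials of any fixed degree, provided
that the dimension is large. We show that the total Chern class then
behaves numerically like $\exp(c_2)$, with an error which is uniform
over all hyperk\"ahler manifolds.

\subsection{Notation}

By a \emph{hyperk\"ahler manifold} we mean a simply connected compact
K\"ahler manifold $X$ for which $H^0(X,\Omega^2_X)$ is spanned by a
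symplectic form $\sigma$. We write $\dim_\C X=2n$. Such an $X$ has a
Ricci-flat K\"ahler metric with holonomy $\Sp(n)$, and
$H^{2k}(X,\mathcal O_X)$ is spanned by $\bsig^k$ for $0\le k\le n$
\cite{Beauville}. Its odd Chern classes vanish rationally. For a
partition $\lambda=(\lambda_1,\dots,\lambda_r)$ we put
\[
c_{2\lambda}=c_{2\lambda_1}(X)\cdots c_{2\lambda_r}(X),\qquad
\lambda!=\lambda_1!\cdots\lambda_r!.
\]
The Segre classes are defined by $\sum_k s_{2k}=c(X)^{-1}$.

Let $q$ be the Beauville-Bogomolov form, which is positive on K\"ahler
classes and on $\sigma+\bsig$. If $z\in H^{4k}(X,\R)$ is a polynomial
in the Chern classes, there is a number $C(z)$, its \emph{Fujiki
constant}, such that
\[
\int_X z\,\omega^{2n-2k}=C(z)\,q(\omega)^{n-k}
\]
for all $\omega\in H^2(X,\C)$ \cite{Fujiki,Huybrechts}. We will use
the normalization
\[
\br{z}=\frac{n!}{(n-k)!}\cdot
\frac{\int_X z\,(\sigma\bsig)^{n-k}}{\int_X(\sigma\bsig)^n}.
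\]
Taking $\omega=\sigma+\bsig$ shows that $\br z$ is a positive multiple
of $C(z)$. The ratio $\br z/\br{c_2}^k$ does not depend on the scale
of $\sigma$.

\subsection{The conjecture and the results}

The Chern class conjecture of Beckmann and Song is the following.

\begin{conjecture}\label{conj}
If $X$ is a hyperk\"ahler manifold of dimension $2n$ and $\lambda$ is a
partition of $k\le n$, then $C(c_{2\lambda})>0$.
\end{conjecture}

Our main result determines these constants asymptotically.

\begin{thm}\label{thm: main}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$, and let
$\lambda$ be a partition of $k$, where $1\le k\le n$. Then
\[
\left|\,\lambda!\,\frac{\br{c_{2\lambda}}}{\br{c_2}^k}-1\right|
<\frac{(45k)^{2k}}{\sqrt n}.
\]
\end{thm}

\begin{cor}\label{cor: main}
Conjecture~\ref{conj} holds whenever $n\ge(45k)^{4k}$. In this range
\[
\int_X c_{2\lambda}\,\omega^{2n-2k}>0
\]
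for every K\"ahler class $\omega$ and every partition $\lambda$ of $k$.
In particular, $c_{2k}(X)\neq0$ in rational cohomology.
\end{cor}

The same method gives inequalities with no restriction on the dimension.

\begin{thm}\label{thm: segre}
For every hyperk\"ahler manifold of dimension $2n$, the numbers
\[
g_k=\frac{(-1)^k\,k!}{(2n+2k-1)!}\,\br{s_{2k}},\qquad 0\le k\le n,
\]
are non-negative and satisfy $g_{k-1}\,g_{k+1}\le g_k^2$ for $0<k<n$.
\end{thm}

The non-negativity is in \cite[Proposition 2.3]{FWWZ}. The new
assertion is the log-concavity.

\begin{remark}
We do not prove Conjecture~\ref{conj} in full. The range in
Corollary~\ref{cor: main} is far from $k=n$, so it does not include
Chern numbers. Beckmann and Song also predict signs for monomials in
the Chern character. Our estimate shows that these are small, apart
from the powers of $\operatorname{ch}_2$, but it does not give their
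signs. We have not optimized the constants.
\end{remark}

\subsection{The method}

Fujiki constants are sums of invariants attached to trivalent graphs
by Rozansky and Witten \cite{RW}; see \cite{Kapranov,HS,Sawon}. We
prove that in large dimension every such invariant is small compared
with that of a disjoint union of theta graphs
(Theorem~\ref{thm: graphs}).

To do this we pass to the $\Sp(n)$ frame bundle, where the individual
components of the curvature tensor are globally defined. There we
prove a mixed Hodge index theorem. Its unmixed case corresponds to the
degree two part of Verbitsky's Hodge theory for hyperholomorphic
bundles \cite{Verbitsky}. The two differentials and the notion of
positivity that we use come from quaternionic pluripotential theory
\cite{Alesker,AV}. The proof follows the familiar K\"ahler argument of
making a form pointwise primitive \cite{Gromov,DN}, with a subelliptic
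equation in place of an elliptic one. The estimate for graphs comes
from applying the index theorem to both terms of the identity
$\tr(aa^*)^2+\tr(a^*a)^2=0$ for a matrix $a$ of one-forms.

\section{A Hodge index theorem on the frame bundle}

\subsection{Forms on the frame bundle}

We begin with the standard description of hyperk\"ahler curvature
\cite{Salamon,RW}. Put $N=2n$. Let $E=\C^N$ have an orthonormal basis
$e_i$ indexed by $I=\{\pm1,\dots,\pm n\}$, with dual basis $e^i$.
Define an antilinear map $j$ and a symplectic form $\eps$ by
\[
je_i=\operatorname{sgn}(i)\,e_{-i},\qquad
\eps=\sum_{i>0}e^i\wedge e^{-i}.
\]
Then $j^2=-1$, and the Hermitian product is $\eps(u,jv)$.

Fix a Ricci-flat K\"ahler metric on $X$. After scaling $\sigma$, the
unitary frames $E\to T^{1,0}_xX$ which identify $\eps$ with $\sigma$
form a principal $\Sp(n)$-bundle $P\to X$. It is a holonomy bundle of
the Levi-Civita connection. Give $P$ the probability measure induced by
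the Riemannian and Haar measures.

For $u\in E$, let $Z_u$ be the horizontal complex vector field whose
value at a frame $p$ lifts $p(u)$, and put $Y_u=\overline{Z_{ju}}$.
Both are complex linear in $u$ and divergence free. The curvature $R$
defines an equivariant function $\Omega$ on $P$ by
\[
\Omega(u,v,w,z)=\eps\bigl(R(Z_u,Y_v)w,z\bigr).
\]
The structure equations and the Bianchi identities give the following
facts.
\begin{enumerate}
\item $\Omega$ is totally symmetric, and
$\Omega(ju,jv,jw,jz)=\overline{\Omega(u,v,w,z)}$.
\item $[Z_u,Z_v]=[Y_u,Y_v]=0$. The bracket $[Z_u,Y_v]$ is the vertical
field of $-R(Z_u,Y_v)$, so it is symmetric in $u$ and $v$.
\item $Z_x\Omega(u,v,w,z)$ and $Y_x\Omega(u,v,w,z)$ are symmetric in
all five arguments.
\end{enumerate}

Let $\cA^p=C^\infty(P,\Lambda^pE^*)$. We impose no equivariance, and we
call the elements of $\cA^p$ simply \emph{$p$-forms}. By (2), the odd
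derivations
\[
d_1=\sum_{i\in I}e^i\wedge Y_{e_i},\qquad
d_2=\sum_{i\in I}e^i\wedge Z_{e_i}
\]
square to zero and anticommute. We call a form \emph{closed} if it is
killed by both. The constant form $\eps$ is closed. By (3), so are the
one-forms
\[
\alpha(u,v,w)=\Omega(u,v,w,\,\cdot\,).
\]
Evaluation on the fields $Y_u$ identifies $(0,p)$-forms on $X$ with
equivariant elements of $\cA^p$. Under this identification
$\bar\partial$ becomes $d_1$ and $\bsig$ becomes $\eps$.

For $x\in\cA^{2k}$ with $k\le n$, define
\[
\Phi(x)=\int_P\frac{x\wedge\eps^{n-k}}{\eps^n}.
\]
We have $\Phi(1)=1$, and $\Phi(x\eps)=\Phi(x)$ if $k<n$. Since $Y_u$
and $Z_u$ are divergence free, $\Phi$ vanishes on the images of $d_1$
and $d_2$.

\subsection{Positivity}

Define an antilinear algebra automorphism $J$ of $\cA$ by
\[
(Jx)(u_1,\dots,u_p)=\overline{x(ju_1,\dots,ju_p)}.
\]
It satisfies $J^2=(-1)^p$, $J\eps=\eps$, $Jd_1=-d_2J$ and $Jd_2=d_1J$.
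Hence it preserves closed forms, and $\Phi(Jx)=\overline{\Phi(x)}$. By
(1),
\begin{equation}\label{eqn: J alpha}
J\alpha(u,v,w)=-\alpha(ju,jv,jw).
\end{equation}

\begin{defn}
A two-form $x$ is \emph{real} if $Jx=x$. A real two-form is
\emph{semipositive} if $x(u,ju)\ge0$ everywhere for all $u$, and
\emph{positive} if the inequality is strict for $u\neq0$. A closed
semipositive two-form is \emph{nef}.
\end{defn}

For a one-form $a$ we have $(Ja\wedge a)(u,ju)=|a(u)|^2+|a(ju)|^2$.
Thus $Ja\wedge a$ is nef if $a$ is closed, and
\[
\|a\|^2:=\Phi(Ja\wedge a)=\frac1n\int_P|a|^2
\]
defines a Hermitian norm which is preserved by $J$.

By the quaternionic spectral theorem, a real element of $\Lambda^2E^*$
is $\Sp(n)$-conjugate to $\sum_{i>0}t_i\,e^i\wedge e^{-i}$ with
$t_i\in\R$. So the polynomial $x\mapsto x^n/\eps^n=t_1\cdots t_n$ is
hyperbolic with respect to $\eps$, and its hyperbolicity cone consists
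of the positive elements. G\aa rding's theorem \cite{Garding} (see also
\cite{Alesker}) gives two pointwise facts.
\begin{enumerate}
\item[(G1)] If $x_1,\dots,x_n$ are semipositive, then
$x_1\cdots x_n/\eps^n\ge0$. The inequality is strict if they are positive.
\item[(G2)] If $x_3,\dots,x_n$ are positive, and $x$ is real with
$x\,\eps\,x_3\cdots x_n=0$, then $x^2x_3\cdots x_n/\eps^n\le0$.
\end{enumerate}

\subsection{The index theorem}

\begin{proposition}\label{prop: index}
Let $\nu=\nu_1\cdots\nu_m$ be a product of nef forms, where
$0\le m\le n-2$. Then every closed real two-form $\eta$ satisfies
\[
\Phi(\nu)\,\Phi(\nu\eta^2)\le\Phi(\nu\eta)^2.
\]
\end{proposition}

\textsc{Proof:} By replacing $\nu_i$ with $\nu_i+\delta\eps$ and
letting $\delta\to0$, we may assume that each $\nu_i$ is positive. For
two-forms $x$ and $y$, consider the function
\[
Q(x,y)=xy\,\nu\,\eps^{n-m-2}/\eps^n
\]
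on $P$. Its integral is $\Phi(\nu xy)$.

If $\varphi$ is a real function, then $d_1d_2\varphi$ is closed and
real. Put $L\varphi=Q(d_1d_2\varphi,\eps)$. Since $\nu$ is closed, we
may integrate by parts using either $d_1$ or $d_2$:
\[
\int_P\psi\,L\varphi
=-\int_PQ(d_1\psi\wedge d_2\varphi,\eps)
=-\int_PQ(d_1\varphi\wedge d_2\psi,\eps).
\]
Thus $L$ is formally self-adjoint. Moreover,
$d_1\varphi\wedge d_2\varphi=Jd_1\varphi\wedge d_1\varphi$. Each $\nu_i$
dominates a positive multiple of $\eps$, so (G1) shows that
$Q(d_1\varphi\wedge d_2\varphi,\eps)$ is a positive definite quadratic
form in the horizontal gradient of $\varphi$. Locally, therefore,
\[
L=V_1^2+\dots+V_{4n}^2+V_0,
\]
where $V_1,\dots,V_{4n}$ is a real frame of the horizontal distribution
and $V_0$ is horizontal.

The metric is Einstein, hence real analytic. Its infinitesimal holonomy
algebra at every point is then the full holonomy algebra
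\cite[Chapter II, Section 10]{KN}. In other words, the horizontal
fields and their iterated brackets span $TP$. By H\"ormander's theorem
\cite{Hormander}, $L$ is hypoelliptic and satisfies an estimate
\[
\|\varphi\|_{H^s}\le \mathrm{const}\cdot
(\|L\varphi\|_{L^2}+\|\varphi\|_{L^2})
\]
for some $s>0$. As $P$ is compact, it follows that the image of $L$ on
smooth functions is the orthogonal complement of its kernel. A function
in the kernel has zero horizontal gradient. Any two points of $P$ are
joined by a horizontal path, so such a function is constant. We
conclude that $L\varphi=f$ has a smooth solution whenever $\int_Pf=0$.

Let $t=\Phi(\nu\eta)/\Phi(\nu)$. The function $Q(\eta-t\eps,\eps)$ has
integral zero. We can therefore choose a real $\varphi$ for which
\[
\eta'=\eta-t\eps+d_1d_2\varphi
\]
satisfies $Q(\eta',\eps)=0$ everywhere. By (G2), $Q(\eta',\eta')\le0$.
The terms containing $d_1d_2\varphi$ integrate to zero, so
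\[
0\ge\Phi\bigl(\nu(\eta-t\eps)^2\bigr)
=\Phi(\nu\eta^2)-\Phi(\nu\eta)^2/\Phi(\nu).
\]
\qed

\begin{cor}\label{cor: products}
If $\nu_1,\dots,\nu_m$ are nef and $m\le n$, then
\[
0\le\Phi(\nu_1\cdots\nu_m)\le3^m\,\Phi(\nu_1)\cdots\Phi(\nu_m).
\]
\end{cor}

\textsc{Proof:} By continuity and homogeneity we may assume that each
$\nu_i$ is positive with $\Phi(\nu_i)=1$. Let $y=\sum\nu_i$. By
Proposition~\ref{prop: index}, the positive sequence $\Phi(y^r)$ is
log-concave, so $\Phi(y^m)\le\Phi(y)^m=m^m$. All terms in the expansion
of $\Phi(y^m)$ are non-negative by (G1). Hence
$\Phi(\nu_1\cdots\nu_m)\le m^m/m!\le3^m$. \qed

\section{Estimates for graphs}

\subsection{Matrices of one-forms}\label{subsec: matrices}

Let $\cK$ be the set of forms $\eps+x$, where $x$ is nef and
$\Phi(x)\le1$. Products of one-forms can be expressed in terms of $\cK$.

\begin{lemma}\label{lem: polarization}
If $a$ and $b$ are closed one-forms of norm at most one, then
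$a\wedge b$ is a linear combination of four elements of $\cK$ with
coefficients of modulus one.
\end{lemma}

\textsc{Proof:} Put $b_\zeta=(-Ja+\zeta b)/2$, where $\zeta^4=1$. This
form is closed, it has norm at most one, and
$Jb_\zeta=(a+\bar\zeta Jb)/2$. Therefore
\[
a\wedge b=\sum_{\zeta^4=1}\bar\zeta\,(\eps+Jb_\zeta\wedge b_\zeta).
\]
\qed

Now fix a product $\nu$ of $m\le n-2$ elements of $\cK$, and put
$D=3\cdot6^m$. By (G1) and Corollary~\ref{cor: products},
\begin{equation}\label{eqn: domination}
\Phi(\nu)\ge1,\qquad 0\le\Phi(\nu x)\le D\,\Phi(x)\quad
\text{for all nef }x.
\end{equation}
Let $\ell(\eta)=\Phi(\nu\eta)/\sqrt{\Phi(\nu)}$.
Proposition~\ref{prop: index} says that
\[
\Phi(\nu\eta\eta')=\ell(\eta)\ell(\eta')-K(\eta,\eta'),
\]
where $K$ is a symmetric bilinear form which is positive semidefinite
on closed real two-forms. It follows that
\begin{equation}\label{eqn: seminorm}
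|\eta|_\nu^2:=|\ell(\eta)|^2+K(\eta,J\eta)
=2|\ell(\eta)|^2-\Phi(\nu\,\eta\,J\eta)
\end{equation}
defines a $J$-invariant Hermitian seminorm on all closed two-forms. By
the Cauchy-Schwarz inequality,
\begin{equation}\label{eqn: CS}
|\Phi(\nu\eta\eta')|\le|\eta|_\nu\,|\eta'|_\nu.
\end{equation}

The next lemma bounds this seminorm in terms of $L^2$ inner products
alone. We apply $\Phi$ to a matrix entry by entry, and we write
$\|\cdot\|_{HS}$ for the Hilbert-Schmidt norm.

\begin{lemma}\label{lem: matrix}
Let $(a_{rs})$ be a rectangular matrix of closed one-forms, and put
\[
A_{rr'}=\sum_sJa_{rs}\wedge a_{r's},\qquad
B_{ss'}=\sum_rJa_{rs}\wedge a_{rs'}.
\]
Then
\[
\sum_{r,r'}|A_{rr'}|_\nu^2\le
2D^2\bigl(\|\Phi(A)\|_{HS}^2+\|\Phi(B)\|_{HS}^2\bigr).
\]
\end{lemma}

\textsc{Proof:} We have $JA_{rr'}=A_{r'r}$ and $JB_{ss'}=B_{s's}$. Thus
\begin{align*}
\sum_{r,r'} A_{rr'}\,JA_{rr'}
&=\sum_{r,r',s,s'} Ja_{rs}\wedge a_{r's}\wedge Ja_{r's'}\wedge a_{rs'},\\
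\sum_{s,s'} B_{ss'}\,JB_{ss'}
&=\sum_{r,r',s,s'} Ja_{rs}\wedge a_{rs'}\wedge Ja_{r's'}\wedge a_{r's}.
\end{align*}
The right hand sides differ by exchanging the second and fourth
factors, so their sum is zero. Equation~\eqref{eqn: seminorm} now gives
\[
\sum_{r,r'}|A_{rr'}|_\nu^2+\sum_{s,s'}|B_{ss'}|_\nu^2
=\frac{2}{\Phi(\nu)}
\bigl(\|\Phi(\nu A)\|_{HS}^2+\|\Phi(\nu B)\|_{HS}^2\bigr).
\]
For any complex numbers $t_r$, the form $\sum\bar t_rt_{r'}A_{rr'}$ is
nef. By \eqref{eqn: domination}, we have
$0\le\Phi(\nu A)\le D\,\Phi(A)$ as Hermitian matrices, and hence
$\|\Phi(\nu A)\|_{HS}\le D\|\Phi(A)\|_{HS}$. The same holds for $B$.
Since $\Phi(\nu)\ge1$, this proves the inequality. \qed

\subsection{Components of the curvature}

Put
\[
\theta=\sum_{a,b,c\in I}\|\alpha(e_a,e_b,e_c)\|^2.
\]
This number is positive because $X$ is not flat. The Hermitian form
$t\mapsto\|\alpha(t)\|^2$ on $\Sym^3E$ is $\Sp(n)$-invariant, and
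$\Sym^3E$ is irreducible. By Schur's lemma,
\[
\|\alpha(u,v,w)\|^2=\kappa\,|\Sym(u\otimes v\otimes w)|^2,\qquad
\kappa=\frac{\theta}{\dim\Sym^3E}\le\frac{6\theta}{N^3},
\]
where $\Sym$ denotes the orthogonal projection to symmetric tensors.
We set $\gamma=\alpha/\sqrt\kappa$, so that
\begin{equation}\label{eqn: gamma}
\|\gamma(u,v,w)\|\le|u|\,|v|\,|w|.
\end{equation}

\begin{lemma}\label{lem: small}
Let $\nu$ and $D$ be as in subsection~\ref{subsec: matrices}. Given
unit vectors $u,v,w\in E$, define
\[
\eta_l=\frac1N\sum_{i\in I}J\gamma(e_i,v,w)\wedge\gamma(e_i,u,e_l),
\qquad l\in I.
\]
Then
\[
\frac1N\sum_{l\in I}|\eta_l|_\nu^2\le\frac{8D^2}{\sqrt N}.
\]
\end{lemma}

\textsc{Proof:} We apply Lemma~\ref{lem: matrix} to the matrix with
rows indexed by $I\cup\{0\}$, columns indexed by $I$, and entries
\[
a_{li}=\gamma(e_i,u,e_l)\quad(l\in I),\qquad
a_{0i}=N^{1/4}\,\gamma(e_i,v,w).
\]
By \eqref{eqn: gamma}, the positive semidefinite $N\times N$ matrix
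$\Phi(B)$ has operator norm at most $N+N^{1/2}\le2N$. Thus
$\|\Phi(B)\|_{HS}^2\le4N^3$.

Likewise, the $I\times I$ block of $\Phi(A)$ has operator norm at most
$N$, and $\Phi(A_{00})\le N^{3/2}$. Since $\Phi(A)$ is positive
semidefinite, these bounds imply
$\sum_{l\in I}|\Phi(A_{0l})|^2\le N^{5/2}$. Therefore
\[
\|\Phi(A)\|_{HS}^2\le N^3+2N^{5/2}+N^3\le4N^3.
\]
Finally, $A_{0l}=N^{5/4}\eta_l$ and $A_{l0}=JA_{0l}$. Keeping only
these entries on the left side of Lemma~\ref{lem: matrix}, we get
$2N^{5/2}\sum_l|\eta_l|_\nu^2\le16D^2N^3$. \qed

\subsection{Rozansky-Witten invariants}

Let $\Gamma$ be a trivalent graph with $2k$ vertices, where $k\le n$.
We allow multiple edges but no loops. Order the vertices and orient the
$3k$ edges. A \emph{labeling} assigns an element of $I$ to each edge.
An edge labeled $i$ carries the vector $e_i$ at its tail and $je_i$ at
its head, so each vertex receives three vectors. Define
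\[
W_\Gamma=\sum_{\text{labelings}}\ \bigwedge_{\text{vertices}}
\alpha(\text{the three vectors at the vertex}),\qquad
\beta_\Gamma=\Phi(W_\Gamma).
\]
The tensor $\sum_i e_i\otimes je_i$ is skew and invariant. Hence our
choices affect only the sign of $W_\Gamma$, and $W_\Gamma$ is a
$\bar\partial$-closed $(0,2k)$-form on $X$. Up to normalization it is
the form defined in \cite{RW}.

Since $H^{2k}(X,\mathcal O_X)$ is spanned by $\bsig^k$, the class of
$W_\Gamma$ is $\beta_\Gamma\bsig^k$. This gives the usual product rule
(compare \cite{HS})
\begin{equation}\label{eqn: product}
\beta_{\Gamma\sqcup\Gamma'}=\beta_\Gamma\,\beta_{\Gamma'},
\end{equation}
valid when the union has at most $2n$ vertices. Let $\Theta$ be the
graph with two vertices joined by three edges, each directed from the
first vertex to the second. By \eqref{eqn: J alpha},
$\beta_\Theta=\theta$.

\begin{thm}\label{thm: graphs}
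Let $\Gamma$ have $2k\le2n$ vertices, and suppose that it is not a
disjoint union of theta graphs. Then
\[
|\beta_\Gamma|\le\frac{2000^{k-1}}{\sqrt n}\,\theta^k.
\]
\end{thm}

\textsc{Proof:} By \eqref{eqn: product}, we may assume that $\Gamma$
is connected and $k\ge2$. Put $m=k-2$.

\smallskip
\noindent{\bf Step 1}: The graph contains a path through four distinct
vertices. Otherwise its underlying simple graph, which is connected and
has at least four vertices, would be a star. A leaf would then be
joined to the center by three edges, leaving no edge for the other
leaves.

Choose such a path, with consecutive edges $f_1,f_2,f_3$. Up to sign,
we may order the vertices and orient the edges as we like. We put the
four vertices of the path first, and we direct $f_1$ and $f_3$ away
from $f_2$.

\smallskip
\noindent{\bf Step 2}: Fix the labels of all other edges, and place
$\gamma$ instead of $\alpha$ at each vertex. Let $l$ be the label of
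$f_2$. Take the product of the forms at the two ends of $f_1$ and
average it over the label of $f_1$. By \eqref{eqn: J alpha}, the result
is $\pm\eta_l$, where $\eta_l$ is a family as in
Lemma~\ref{lem: small}; here we have taken the tail of $f_2$ to lie on
$f_1$. The vectors $u,v,w$ are determined by the fixed labels. In the
same way, $f_3$ gives $\pm\eta'_{-l}$ for a second such family.

Let $\rho$ be the product of the forms at the remaining $2m$ vertices.
It does not involve the labels of the path. The average over these
three labels of $\Phi(\bigwedge\gamma)$ is therefore
\[
S=\frac1N\sum_{l\in I}\pm\,\Phi(\rho\,\eta_l\,\eta'_{-l}).
\]

\smallskip
\noindent{\bf Step 3}: Group the factors of $\rho$ in pairs. By
\eqref{eqn: gamma} and Lemma~\ref{lem: polarization}, $\rho$ is a
combination of $4^m$ terms $\nu$ with coefficients of modulus one. Each
$\nu$ is a product of $m$ elements of $\cK$ and is independent of $l$.
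For each of them, \eqref{eqn: CS} and Lemma~\ref{lem: small} give
\[
\frac1N\sum_l|\Phi(\nu\,\eta_l\,\eta'_{-l})|
\le\Bigl(\frac1N\sum_l|\eta_l|_\nu^2\Bigr)^{1/2}
\Bigl(\frac1N\sum_l|\eta'_l|_\nu^2\Bigr)^{1/2}
\le\frac{72\cdot36^m}{\sqrt N}.
\]
Thus $|S|\le72\cdot144^m/\sqrt N$.

There are $N^{3k}$ labelings in all, and replacing $\gamma$ by $\alpha$
multiplies each term by $\kappa^k$. Since $\kappa N^3\le6\theta$, we
obtain
\[
|\beta_\Gamma|\le(6\theta)^k\,\frac{72\cdot144^{k-2}}{\sqrt{2n}}
=\frac{2592}{\sqrt2}\cdot\frac{864^{k-2}}{\sqrt n}\,\theta^k
\le\frac{2000^{k-1}}{\sqrt n}\,\theta^k.
\]
\qed

\section{Characteristic classes}

Let $\vartheta^i$ be the tautological $(1,0)$-forms on $P$, dual to the
fields $Z_{e_i}$. We regard elements of $\cA$ as horizontal forms of
type $(0,*)$. On $P$ we then have
\[
\sigma=\sum_{i>0}\vartheta^i\wedge\vartheta^{-i},\qquad \bsig=\eps,\qquad
\eps(Rv,w)=\sum_{i\in I}\vartheta^i\wedge\alpha(e_i,v,w).
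\]
The form $(\sigma\bsig)^n$ is a constant multiple of the volume form.
Consequently, if $z$ is a closed $(2k,2k)$-form on $X$, then
\begin{equation}\label{eqn: bracket}
\br z=\Phi(x),\qquad\text{where}\quad
\frac{n!}{(n-k)!}\,z\wedge\sigma^{n-k}=x\wedge\sigma^n.
\end{equation}

\subsection{The case of Segre classes}

We prove Theorem~\ref{thm: segre}. As in \cite{Diverio,FWWZ}, we
represent a Segre class by an average over unit vectors. For any
endomorphism $\xi$ of $E$, the average of $\eps(\xi u,ju)^{2k}$ over
the unit sphere is
\[
\binom{2n+2k-1}{2k}^{-1}\tr\bigl(\Sym^{2k}\xi\bigr).
\]
When $\xi=\frac{\sqrt{-1}}{2\pi}R$, this trace is the Chern-Weil form
of $s_{2k}$.

Fix a unit vector $u$ and put $a_i=\alpha(e_i,u,ju)$. By
\eqref{eqn: J alpha}, $Ja_i=a_{-i}$ for $i>0$. Hence
\[
x=\sum_{i>0}a_{-i}\wedge a_i
\]
is nef. The two-forms $\vartheta^i\wedge a_i$ commute and have square
zero. Expanding gives
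\[
\frac{n!}{(n-k)!}\Bigl(\sum_{i\in I}\vartheta^i\wedge a_i\Bigr)^{2k}
\wedge\sigma^{n-k}=\frac{(2k)!}{k!}\,x^k\wedge\sigma^n.
\]
Since $\Sp(n)$ is transitive on the unit sphere, $\Phi(x^k)$ is
independent of $u$. Equation~\eqref{eqn: bracket} now yields
\[
g_k=\frac{\Phi(x^k)}{(2n-1)!\,(2\pi)^{2k}}.
\]
These numbers are non-negative by (G1). They are log-concave by
Proposition~\ref{prop: index}, applied with $\nu=x^{k-1}$ and $\eta=x$.
\qed

\smallskip
The forms $a_i$ are non-zero because $\kappa>0$. Since $s_2=-c_2$, the
case $k=1$ also recovers the inequality $\br{c_2}>0$.

\subsection{The case of Chern monomials}

We prove Theorem~\ref{thm: main}. Write the Chern roots of $X$ as
$\pm x_1,\dots,\pm x_n$, and put $y_i=-x_i^2$. Then $c_{2r}$ is the
$r$th elementary symmetric function of the $y_i$. The power sum
$p_r=\sum_i y_i^r$ is represented by the form
\[
\tfrac12(2\pi)^{-2r}\tr R^{2r}.
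\]
For a partition $\mu$ of $k$ with $l(\mu)$ parts, let
$p_\mu=\prod_i p_{\mu_i}$.

\begin{lemma}\label{lem: power sums}
If $\mu$ is a partition of $k\le n$, then
\[
\left|\frac{\br{p_\mu}}{\br{c_2}^k}-\delta_{\mu,(1^k)}\right|
\le\frac{2^{k-1}(2k-1)!!\;2000^{k-1}}{\sqrt n}.
\]
\end{lemma}

\textsc{Proof:} We use the standard expansion in wheels
\cite{HS,Sawon}. The trace $\tr R^{2r}$ contracts $2r$ copies of
$\alpha$ around a cycle. Each vertex of the cycle has one remaining
half-edge, or spoke, which carries a form $\vartheta^i$. We have
\[
\frac{n!}{(n-k)!}\,\vartheta^{i_1}\cdots\vartheta^{i_{2k}}\,\sigma^{n-k}
=\operatorname{Pf}\bigl(\operatorname{sgn}(i_a)\,
\delta_{i_a,-i_b}\bigr)_{a,b}\;\sigma^n.
\]
Expanding the Pfaffian joins the spokes in pairs. By
\eqref{eqn: bracket},
\begin{equation}\label{eqn: wheels}
\br{p_\mu}=2^{-l(\mu)}(2\pi)^{-2k}\sum_{M}\pm\,\beta_{\Gamma(\mu,M)}.
\end{equation}
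Here $M$ runs over the $(2k-1)!!$ pairings of the spokes of cycles of
lengths $2\mu_1,2\mu_2,\dots$, and $\Gamma(\mu,M)$ is the resulting
trivalent graph.

For $k=1$ the only graph is $\Theta$. Since $p_1=c_2$ and
$\br{c_2}>0$, we get $\br{c_2}=\theta/8\pi^2$.

In general, $\Gamma(\mu,M)$ is a union of theta graphs only if
$\mu=(1^k)$ and $M$ joins the two spokes of each cycle to each other.
This pairing performs the contraction for $k=1$ on each of the $k$
factors separately. By \eqref{eqn: product}, it contributes
$\br{c_2}^k$ to \eqref{eqn: wheels}. By Theorem~\ref{thm: graphs},
every other term has absolute value at most
\[
2^{-l(\mu)}(2\pi)^{-2k}\,\theta^k\,\frac{2000^{k-1}}{\sqrt n}
=2^{k-l(\mu)}\,\br{c_2}^k\,\frac{2000^{k-1}}{\sqrt n}.
\]
Summing over $M$ proves the lemma. \qed

\smallskip
The expansion of an elementary symmetric function in power sums is
\[
c_{2r}=\frac1{r!}\sum_{\tau\in S_r}\operatorname{sgn}(\tau)\,
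p_{\operatorname{type}(\tau)}.
\]
Multiplying these expansions gives $c_{2\lambda}=\sum_\mu b_\mu p_\mu$,
where $b_{(1^k)}=1/\lambda!$ and $\sum_\mu|b_\mu|\le1$. Since
$\lambda!\le k!$, Lemma~\ref{lem: power sums} implies
\[
\left|\,\lambda!\,\frac{\br{c_{2\lambda}}}{\br{c_2}^k}-1\right|
\le\frac{k!\,2^{k-1}(2k-1)!!\;2000^{k-1}}{\sqrt n}
=\frac{(2k)!}{2}\cdot\frac{2000^{k-1}}{\sqrt n}.
\]
The inequality of arithmetic and geometric means gives
$(2k-1)!\le k^{2k-1}$, so $(2k)!/2\le k^{2k}$. As $2000<45^2$, this
proves Theorem~\ref{thm: main}. Corollary~\ref{cor: main} follows
because $\br{c_2}>0$. \qed

\section{Examples}

\subsection{Generalized Kummer varieties}

In our normalization, the Riemann-Roch polynomial of $X$ is
proportional to $\sum_k\br{\td_{2k}}\,q^{n-k}/(n-k)!$, up to a scaling
of $q$. For a generalized Kummer variety of dimension $2n$, it equals
$(n+1)\binom{q/2+n}{n}$ \cite{BN}. Comparing the first three
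coefficients gives
\[
3\br{c_2^2}-\br{c_4}=\frac{5(3n+2)}{6(n+1)}\,\br{c_2}^2.
\]
Every hyperk\"ahler manifold with $n\ge2$ satisfies
$7\br{c_2^2}-4\br{c_4}=5\br{c_2}^2$ \cite{BS}. Hence
\[
\frac{\br{c_2^2}}{\br{c_2}^2}=1-\frac{2}{3(n+1)},\qquad
\frac{2\br{c_4}}{\br{c_2}^2}=1-\frac{7}{3(n+1)}.
\]
This agrees with Theorem~\ref{thm: main}, and it shows that the error
cannot decay faster than $1/n$. We do not know whether the rate
$1/\sqrt n$ can be improved to $1/n$ in every degree.

\subsection{Reducible holonomy}

The product of a K3 surface with an even dimensional complex torus is
holomorphic symplectic and can have arbitrarily large dimension. It has
$\br{c_2}>0$, but $c_2^2=c_4=0$. Thus Theorem~\ref{thm: main} cannot
follow from pointwise curvature inequalities alone. The holonomy
assumption enters the proof in three places: the solvability of
$L\varphi=f$, the use of Schur's lemma, and the product rule
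\eqref{eqn: product}.

\end{document}
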